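# The Grand Coalition Is Nearly Stable in Every Gaussian Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of cooperation is studied for full-duplex wireless networks of arbitrary topology. A coalition may use any code, including relaying, feedback and conferencing, and its value is its capacity region when the other users jam. For every Gaussian network, the grand coalition (GC) is shown to have an operating point from which no coalition can leave and more than double the rates of all its members. The factor 2 does not depend on the number of users, the antennas, the gains or the powers. The GC also has an operating point that no coalition $S$ can improve at all once its transmit power is divided by $|S|$. For every linear deterministic network the core is non-empty without approximation. These results hold with and without transferable utility, and they require no knowledge of the capacity regions. They rest on a coding theorem that runs the codes of overlapping coalitions simultaneously.

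**Index Terms.** Coalitional games, core, cooperative communications, capacity region, jamming.

## I. Introduction

Cooperative communication presumes that nodes will spend power on one another's traffic. Self-interested users will do so only if no group of them would gain by leaving. The allocations with this property form the *core* of a coalitional game. The basic question is whether the *grand coalition* (GC) of all users can offer such an allocation.

The difficulty is that potential defectors overlap. Suppose that any two of three users $A,B,C$ can achieve sum-rate 1, whatever the third transmits. To satisfy all three pairs the GC needs sum-rate $3/2$. Any two pairs share a member, so scheduling the pairs in turn gives only 1.

A noiseless linear channel allows something better than scheduling. Use two time slots. Let pair $AB$ read the first slot, pair $BC$ the second, and pair $AC$ the sum of the two. Each user can set any two of these three combinations of its inputs freely, so it can serve both of its pairs. It does not control the third combination. That one is read by the pair to which it does not belong, and that pair already expects to be jammed. Three codes therefore run in two slots, and the GC achieves $3/2$. We develop this observation into a theorem for arbitrary networks with noise and power constraints.

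Earlier stability results concern particular channels or strategies. La and Anantharam [2] studied the jamming game on the scalar Gaussian multiaccess channel (MAC) with separate encoders and showed that its core is non-empty. Our starting point is the work of Mathur, Sankar and Mandayam [1]. They proved stability for jointly decoding receivers. For perfectly cooperating transmitters they proved that the GC maximizes the sum-rate, and reported a numerical example with an empty core. For noisy inter-user links they showed that, under partial decode-and-forward, the GC need not even have the largest rate region.

Later work treats the MIMO MAC with specified receivers at low and high signal-to-noise ratio (SNR) [3], the $\epsilon$-core under zero-forcing beamforming [4], games associated with known rate regions [5], and the wiretap MAC [6]. For arbitrary topologies, non-empty cores are known for routing in wired networks [7], [8]. We know of no corresponding result for the capacity regions of wireless networks.

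We prove the following.

1. In every linear deterministic network, the core is non-empty (Theorem 6).
2. In every Gaussian network, the GC is stable to within a factor 2 in rate. It is also stable with no allowance in rate if a departing coalition $S$ must lower its power by $10\log_{10}|S|$ dB (Theorem 12).
3. In particular, in the single-antenna $K$-user interference channel with any conferencing links among the transmitters, there is an operating point from which no coalition $S$ can gain more than $\log|S|$ bits for each member (Corollary 13).

Some approximation is necessary in the Gaussian case, and no constant factor suffices for nonlinear channels (Examples 16 and 18).

Several ingredients come from elsewhere. MDS codes are used to share signal dimensions among overlapping groups in index coding [10]. Shomorony and Avestimehr [11] combine unitary mixing with an outer code to make network noise look Gaussian. Their noise is independent of the inputs. Ours is produced by other codes that react to it, which calls for a fixed-point argument. The noise enhancement in Lemma 10 is that of the decorrelator with random signatures [12] and of analog coding by pseudo-inverses [13]. Lemma 11 is a matrix analogue of Ball's complex plank theorem [14], and its proof adapts the maximum-modulus method of [15], [16].

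Section II collects the game theory and Section III gives the models. Sections IV and V treat linear deterministic and Gaussian networks. Section VI concludes.

## II. Coalitional Game Theory for Networks

Let $\mathcal K=\{1,\dots,K\}$ be the set of users. A coalition is a non-empty set $S\subseteq\mathcal K$. We write $x(S)=\sum_{k\in S}x_k$. A subset of $\mathbb R_+^K$ is *comprehensive* if it is closed under decreasing coordinates within $\mathbb R_+^K$. Logarithms are to base 2.

**Definition 1.** A game with *transferable utility* (TU) assigns a value $v(S)\ge0$ to each coalition. Its core consists of the vectors $x$ with $x(\mathcal K)=v(\mathcal K)$ and $x(S)\ge v(S)$ for all $S$.

A game with *non-transferable utility* (NTU) assigns to each coalition a non-empty, compact, comprehensive set $\mathcal V(S)$ of vectors supported on $S$. A vector $y$ *beats $R$ on $S$* if $y_k>R_k$ for all $k\in S$. The core consists of the $R\in\mathcal V(\mathcal K)$ such that, for every $S$, no $y\in\mathcal V(S)$ beats $R$ on $S$.

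**Definition 2.** Weights $\lambda_S\ge0$ are *balanced* if $\sum_{S\ni k}\lambda_S=1$ for every user $k$.

We use two classical results.

- *Bondareva–Shapley* [17, Prop. 262.1]. The TU core is non-empty if and only if $\sum_S\lambda_Sv(S)\le v(\mathcal K)$ for all balanced $\lambda$.
- *Scarf* [18]. Let $R_S$ denote $R$ with its entries outside $S$ set to zero. Suppose that $R\in\mathcal V(\mathcal K)$ whenever there is a balanced $\lambda$ with $R_S\in\mathcal V(S)$ for all $S$ in its support. Then the NTU core is non-empty.

The next lemma reduces both kinds of stability to one inequality.

**Lemma 3.** *Let $\mathcal C\subset\mathbb R_+^K$ be non-empty, compact, convex and comprehensive, and put $h(w)=\max_{R\in\mathcal C}w\cdot R$. For each coalition $S$, let $\mathcal U(S)$ be a non-empty, closed, comprehensive set supported on $S$, and let $u^w(S)\ge\sup_{y\in\mathcal U(S)}w\cdot y$. Suppose that*
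$$\sum_S\lambda_Su^w(S)\le h(w)\tag{1}$$
*for all $w\in\mathbb R_+^K$ and all balanced $\lambda$. Then:*

*(a) there is an $x\in\mathbb R_+^K$ with $x(\mathcal K)=h(\mathbf 1)$ and $x(S)\ge u^{\mathbf 1}(S)$ for all $S$;*

*(b) there is a Pareto optimal $R\in\mathcal C$ such that, for every $S$, no $y\in\mathcal U(S)$ beats $R$ on $S$.*

*Proof.* Part (a) is the Bondareva–Shapley theorem for the game $u^{\mathbf 1}$ with the value of $\mathcal K$ raised to $h(\mathbf 1)$.

For (b), a vector $R\ge0$ lies in $\mathcal C$ exactly when $w\cdot R\le h(w)$ for all $w\ge0$. Hence (1) gives $\sum_S\lambda_S\mathcal U(S)\subseteq\mathcal C$. In particular each $\mathcal U(S)$ is compact, and $\mathcal U(\mathcal K)\subseteq\mathcal C$. If $R_S\in\mathcal U(S)$ on the support of a balanced $\lambda$, then $R=\sum_S\lambda_SR_S\in\mathcal C$. Scarf's theorem therefore applies to the game $\mathcal U$ with $\mathcal U(\mathcal K)$ replaced by $\mathcal C$. Take a point of its core and increase it to a Pareto optimal point of $\mathcal C$. ∎

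The balanced weights form a polytope with rational vertices, so it suffices to verify (1) for rational $\lambda$.

## III. Channel and Cooperation Models

### A. Channel Model

A network has finitely many nodes. Each node is owned by one user or is *public*. A node may have any number of transmit and receive antennas, except that public nodes have no transmit antennas. Stacking all antennas, the channel at time $t$ is
$$Y_t=HX_t+Z_t,\tag{2}$$
where $H$ is an arbitrary fixed complex matrix and the $Z_t$ are i.i.d. $\mathcal{CN}(0,I)$. Node $i$ has power $P_i$.

There may also be noiseless directed links $e$ with capacities $C_e\in[0,\infty]$. Each link has at least one endpoint that is not public. User $k$ sends a message $W_k$ from one of its nodes to a destination that is either its own or public. The messages are independent and uniform.

In a code of length $T$, everything a node sends at time $t$ is a measurable function of its message, if any, and of what it received before time $t$. Node $i$ must always satisfy $\sum_t\|X_{i,t}\|^2\le TP_i$. At time $t$, link $e$ carries a symbol from a finite alphabet $\mathcal A_{e,t}$, where $\sum_t\log|\mathcal A_{e,t}|\le TC_e$.

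The capacity region is the closure of the set of rate vectors achievable with vanishing average error probability as $T\to\infty$. It is convex and comprehensive. We assume that no source is joined to its destination by a path of infinite-capacity links, so the region is bounded.

### B. Cooperation Model

A coalition $S$ uses its own nodes, the public nodes, and the links among these. As in [1], the other users jam. They transmit i.i.d. $\mathcal{CN}(0,J)$ vectors, with $J$ chosen from the compact convex set
$$\mathcal J(S)=\{J\succeq0:\ J\text{ is supported on antennas outside }S,\ \operatorname{tr}J_{ii}\le P_i\text{ for all }i\}.$$
Here $J_{ii}$ is the diagonal block of node $i$.

Let $\mathcal C_\kappa(S,J)\subseteq\mathbb R_+^K$ be the capacity region of $S$ under jamming covariance $J$ when its own powers are $P_i/\kappa$. We call $\kappa>0$ the *back-off*. Define
$$\mathcal V_\kappa(S)=\bigcap_{J\in\mathcal J(S)}\mathcal C_\kappa(S,J),\qquad v^w_\kappa(S)=\inf_{J\in\mathcal J(S)}\ \sup_{R\in\mathcal C_\kappa(S,J)}w\cdot R.\tag{3}$$
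We omit $\kappa$ when it equals 1, and $w$ when it equals $\mathbf 1$. Thus $v$ is the TU jamming game, $\mathcal V$ is the NTU jamming game, and $\mathcal V(\mathcal K)$ is the capacity region of the network. Remaining silent for part of the time shows that
$$v^w_{\beta\kappa}(S)\ge v^w_\kappa(S)/\beta\qquad(\beta\ge1).\tag{4}$$

**Remark 4.** Take single-antenna transmitters joined by infinite-capacity links, and one public $K$-antenna receiver. Then $v$ is the perfect transmitter cooperation game of [1]. Replacing the links by receive antennas at the transmitters gives the cooperative MAC of [1], now with all codes allowed. Definition (3) favors the defectors, who face only memoryless Gaussian jamming and may tailor their code to $J$. Our stability results therefore also hold against any stronger class of jammers.

We will use the following standard outer coding argument.

**Lemma 5.** *In any of the above networks, consider a protocol of length $T$ that meets the link constraints and meets the power constraints in expectation. It may use common randomness that is independent of the messages and the noise. Let $O_k$ be any quantity computed at destination $k$. Then $(I(W_k;O_k)/T)_k$ lies in the capacity region.*

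*Proof.* Repeat the protocol independently. Each user draws a random codebook whose letters are i.i.d. uniform values of $W_k$, and sends one letter per repetition. The pairs $(W_k,O_k)$ are then i.i.d. across repetitions, so the point-to-point random coding argument applies to each user at any rate below $I(W_k;O_k)$.

The energies are also i.i.d. across repetitions. After an arbitrarily small fraction of silent slots is appended, the power constraints hold with probability tending to one. A node that is about to exceed its budget stops transmitting. Finally, fix a realization of the codebooks and the common randomness with small error probability. ∎

## IV. Cooperation in Linear Deterministic Networks

In this section (2) is replaced by $Y_t=HX_t$ over a finite field $\mathbb F$, with no power constraints. This includes the model of [9]. The outsiders send i.i.d. uniform symbols, $\mathcal V(S)$ is the resulting capacity region, and $v(S)$ is its largest sum-rate.

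**Theorem 6.** *In every linear deterministic network, for every coalition $\mathcal T$ and all weights that are balanced on $\mathcal T$,*
$$\sum_{S\subseteq\mathcal T}\lambda_S\mathcal V(S)\subseteq\mathcal V(\mathcal T).\tag{5}$$
*In particular, the TU and NTU cores are non-empty.*

*Proof.* By convexity we may assume that every $n\lambda_S$ is an integer for some $n$. List coalitions $S_1,S_2,\dots$, with $S$ appearing $n\lambda_S$ times. Each user in $\mathcal T$ appears exactly $n$ times. Choose distinct points $z_r$, one for each entry of the list, in an extension field $\mathbb E$ of some degree $m$ over $\mathbb F$. A block of $mn$ channel uses is the same as $n$ uses of $Y=HX$ over $\mathbb E$.

For each $r$, run $m$ copies of a code for $S_r$, with all codes of the same length. In one block every copy advances by one step. The $m$ inputs that entry $r$ requests from antenna $a$ form an element $x_{a,r}\in\mathbb E$. If $a$ belongs to user $j\in\mathcal T$, it sends the coefficients of the unique polynomial $f_a$ of degree less than $n$ with
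$$f_a(z_r)=x_{a,r}\qquad\text{for all }r\text{ with }j\in S_r.$$
The symbols sent by an antenna outside $\mathcal T$ also define a polynomial $f_a$.

Each receive antenna treats its outputs as the coefficients of a polynomial and evaluates it at $z_r$. The stacked result is $H(x_r+\xi_r)$, where $x_r$ is the requested input and $\xi_r$ is supported outside $S_r$.

The vector $\xi_r$ may depend on the past. The receivers therefore add $Hu_r$, where $u_r$ is fresh common randomness, uniform on the vectors supported outside $S_r$. Now $\xi_r+u_r$ is uniform and independent of the messages and the past. Each copy thus sees exactly the jammed channel for which it was designed.

Each link has an owned endpoint, so it serves at most $mn$ copies and its constraint holds. The number of copies is fixed, so the total error probability vanishes with those of the codes. The $u_r$ can then be fixed. If code $r$ has rate vector $R^{(r)}$, the overall rate vector is $\frac1n\sum_rR^{(r)}$. This proves (5), and Lemma 3 gives the last assertion. ∎

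By (5), the game $v$ is *totally balanced*: every subgame has a non-empty core. This property characterizes these games.

**Proposition 7.** *Every non-negative totally balanced TU game $u$ is the game $v$ of some linear deterministic network.*

*Proof.* We use the construction of Kalai and Zemel [7]. For each subgame take a vector in its core, and give the remaining users the value $\max_Su(S)$. The resulting vectors $c^1,c^2,\dots$ are non-negative and satisfy $u(S)=\min_\ell c^\ell(S)$.

In layer $\ell$, give user $k$ a link of capacity $c^\ell_k$ between two of its own nodes. Join the sources to the first layer, each layer to the next, and the last layer to the destinations, using all possible forward links with infinite capacity. Routing and the cut-set bound give $v(S)=\min_\ell c^\ell(S)$. ∎

## V. Cooperation in Gaussian Networks

Two steps of the preceding proof fail over $\mathbb C$. Interference can no longer be hidden under a uniform dither, and interpolation can amplify power without bound. We treat these problems in turn.

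### A. Multiplexing the Codes of Overlapping Coalitions

**Definition 8.** A *multiplexer of length $n$* is a complex matrix $B$ with $n$ columns, together with the following data. Each row $b_r$ is labeled by a coalition $S_r$ and a back-off $\kappa_r$. For each user $j$, the submatrix $B_j$ of rows with $j\in S_r$ has a specified right inverse $D_j$, with columns $d_{j,r}$. We require
$$\|D_j\|_F^2\le n,\qquad\|b_r\|^2\le\kappa_r,\qquad\|b_rD_j\|^2\le\kappa_r\quad(j\notin S_r).\tag{6}$$

The three conditions control transmit power, thermal noise, and leakage from outsiders, respectively. They do not involve the channel.

**Theorem 9.** *For every multiplexer, every Gaussian network and every $w\ge0$,*
$$\frac1n\sum_rv^w_{\kappa_r}(S_r)\le v^w(\mathcal K).\tag{7}$$

*Proof.* Fix real numbers $a_r<v^w_{\kappa_r}(S_r)$ and $0<\delta<1/2$. Put $\gamma=(1-\delta)^{-1/2}$.

*Step 1: Choosing consistent codes.* For each row $r$, cover $\mathcal J(S_r)$ by finitely many relatively open sets
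$$\{J:\|H(J-J^\alpha)H^\dagger\|_{\rm op}<\delta\},\qquad\alpha\in\mathcal I_r,$$
where $J^\alpha\in\mathcal J(S_r)$ and the index sets $\mathcal I_r$ are disjoint. Let $(\varphi_\alpha)_{\alpha\in\mathcal I_r}$ be a continuous partition of unity subordinate to this cover.

For any sufficiently large $T$, choose for each $\alpha\in\mathcal I_r$ a code of length $T$ for coalition $S_r$, back-off $\kappa_r$ and jamming covariance $J^\alpha$. By (3) we can require error probability at most $\delta$ and weighted rate at least $a_r$. Let
$$Q^\alpha=\frac1T\sum_tE[X_tX_t^\dagger]$$
be the second moment of the coalition's inputs when this code runs on its intended channel, with zeros outside $S_r$. Then $\operatorname{tr}Q^\alpha_{ii}\le P_i/\kappa_r$.

Let $\Lambda_{rs}$ be the diagonal matrix whose entry is $\sqrt{\kappa_s/\kappa_r}\,b_rd_{j,s}$ on the transmit antennas of each user $j\in S_s\setminus S_r$, and zero elsewhere. Note that $\Lambda_{rr}=0$. For $\mathbf J=(J_s)\in\prod_s\mathcal J(S_s)$, define
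$$\Phi_r(\mathbf J)=\sum_s\sum_{\alpha\in\mathcal I_s}\varphi_\alpha(J_s)\,\Lambda_{rs}Q^\alpha\Lambda_{rs}^\dagger.$$
This matrix is positive semidefinite and supported outside $S_r$. At a node $i$ of a user $j\notin S_r$, its block has trace at most $P_i\|b_rD_j\|^2/\kappa_r\le P_i$. Hence $\Phi$ maps $\prod_s\mathcal J(S_s)$ continuously into itself, and Brouwer's theorem gives a fixed point $\mathbf J^*$.

For $\alpha\in\mathcal I_s$ put $p_\alpha=\varphi_\alpha(J_s^*)$, and let $\bar Q_s=\sum_{\alpha\in\mathcal I_s}p_\alpha Q^\alpha$. Then
$$J_r^*=\sum_s\Lambda_{rs}\bar Q_s\Lambda_{rs}^\dagger.\tag{8}$$

*Step 2: Staggering the codes.* Fix $N\ge1$. The protocol has $F=(N+1)T$ rounds, and each row operates $L$ parallel *lanes*. A lane of row $r$ has a type $(\alpha,\tau)$, where $\alpha\in\mathcal I_r$, $p_\alpha>0$ and $0\le\tau<T$. Types are assigned so that the fraction of lanes of type $(\alpha,\tau)$ tends to $p_\alpha/T$ as $L\to\infty$.

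A lane of this type runs code $\alpha$ a total of $N$ times, with fresh independent messages, in rounds $\tau+1,\dots,\tau+NT$. It is also given one *dummy run*: the input sequence of an independent simulation of code $\alpha$ on its intended channel, drawn from the common randomness. It sends the last $\tau$ inputs of the dummy run before its real runs and the first $T-\tau$ after them. During these rounds it uses no links and ignores its outputs.

Thus, in every round, the $T$ time steps of a code are equally represented among its lanes in the limit. Over all rounds, a lane of row $r$ requests energy at most $FP_i/\kappa_r$ from node $i$.

*Step 3: One round.* Let $\mathsf X_s$ be the matrix whose $L$ columns are the current inputs of the lanes of row $s$. Draw fresh independent Haar unitary $L\times L$ matrices $U_s$ from the common randomness. In $nL$ channel uses, antenna $a$ of user $j$ sends the entries of the $n\times L$ matrix
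$$\gamma\sum_{s:\,j\in S_s}\sqrt{\kappa_s}\;d_{j,s}\,(\mathsf X_sU_s)_a,\tag{9}$$
where the subscript selects the row of antenna $a$.

To serve row $r$, each receive antenna multiplies its $n\times L$ output matrix by $b_r/(\gamma\sqrt{\kappa_r})$ on the left and by $U_r^\dagger$ on the right. Since $B_jD_j=I$, the stacked result is
$$H\mathsf X_r+\Xi_rU_r^\dagger,\qquad\Xi_r=\sum_{s\ne r}H\Lambda_{rs}\mathsf X_sU_s+\mathsf Z_r.\tag{10}$$
The entries of $\mathsf Z_r$ are i.i.d. $\mathcal{CN}(0,\sigma_r^2)$, with $\sigma_r^2=(1-\delta)\|b_r\|^2/\kappa_r\le1-\delta$.

Put $\Sigma_r=\sigma_r^2I+HJ_r^*H^\dagger$. If $\alpha\in\mathcal I_r$ and $p_\alpha>0$, then
$$\Delta_\alpha:=I+HJ^\alpha H^\dagger-\Sigma_r\ \succeq\ \delta I-H(J_r^*-J^\alpha)H^\dagger\ \succ\ 0.$$
Each lane using code $\alpha$ adds to its column of (10) a fresh $\mathcal{CN}(0,\Delta_\alpha)$ *pad* from the common randomness. It uses the sum as its channel output. Link symbols are passed unchanged.

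All these operations are local, and the inputs of a round depend only on outputs of earlier rounds. A link serves at most $n$ rows, because $B_j$ has at most $n$ rows. Its total load is therefore at most $nLNTC_e$.

The $U_s$ have mean zero and are independent of one another and of the $\mathsf X_s$. The cross terms in the expected energy of (9) therefore vanish. The expected total energy of node $i$ of user $j$ is at most
$$\gamma^2\|D_j\|_F^2LFP_i\le\gamma^2nLFP_i.$$
Append silent slots to reach length $\lceil\gamma^2nLF\rceil$. The protocol then meets the hypotheses of Lemma 5.

*Step 4: Each lane sees its intended channel.* The *noise* of a lane is its column of $\Xi_rU_r^\dagger$ plus its pad. Its *record* up to round $f$ consists of its messages, its dummy run, and its noise in rounds $1,\dots,f$. Under the *ideal law* these are independent, and the noise is i.i.d. $\mathcal{CN}(0,I+HJ^\alpha H^\dagger)$.

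We claim that, as $L\to\infty$, the joint law of the records of two distinct lanes of one row converges in total variation to the product of their ideal laws, uniformly over the pair. We use induction on $f$. The claim is exact for $f=0$. Assume it for $f-1$, for every row.

The input of a lane in round $f$ is a bounded measurable function of its record up to round $f-1$. By the induction hypothesis and Step 2, the mean of $\mathsf X_s\mathsf X_s^\dagger/L$ tends to $\bar Q_s$, and the variances of its entries tend to zero. So $\mathsf X_s\mathsf X_s^\dagger/L\to\bar Q_s$ in probability.

For row vectors $x,y$ independent of a Haar matrix $U$, the conditional second moment of $xUy^\dagger$ is $\|x\|^2\|y\|^2/L$. Every entry of a cross term in $\Xi_r\Xi_r^\dagger$ therefore has second moment $O(L)$. With (8) and the law of large numbers for $\mathsf Z_r$, this gives
$$\Xi_r\Xi_r^\dagger/L\to\Sigma_r\quad\text{in probability.}\tag{11}$$

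By the *past* we mean all messages, all dummy runs, and all randomness of earlier rounds. The sum in (10) omits $s=r$, so $U_r$ is independent of $\Xi_r$ and the past jointly.

For $L$ at least the number of receive antennas, write $\Xi_r=(\Xi_r\Xi_r^\dagger)^{1/2}V$, where $V$ has orthonormal rows. Given $\Xi_r$ and the past, $VU_r^\dagger$ is uniformly distributed among such matrices. Hence, jointly with the past, $\Xi_rU_r^\dagger$ has the law of
$$(\Xi_r\Xi_r^\dagger)^{1/2}(GG^\dagger)^{-1/2}G,$$
where $G$ is an independent matrix of i.i.d. $\mathcal{CN}(0,1)$ entries. Since $GG^\dagger/L\to I$, (11) shows that column $\ell$ of this matrix differs from $\Sigma_r^{1/2}g_\ell$ by a vector that tends to zero in probability, uniformly in $\ell$. Here $g_\ell$ is column $\ell$ of $G$.

Now add the independent pads. As $\Delta_\alpha\succ0$, the total variation distance between $\mathcal{CN}(\mu,\Delta_\alpha)$ and $\mathcal{CN}(\mu',\Delta_\alpha)$ tends to zero with $\mu-\mu'$. By bounded convergence, we may replace the two lanes' columns by $\Sigma_r^{1/2}g_\ell$ and $\Sigma_r^{1/2}g_{\ell'}$ at a vanishing cost in total variation, jointly with the past.

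After this replacement the two noises are independent of each other and of the past. Each is Gaussian with the covariance $\Sigma_r+\Delta_\alpha=I+HJ^\alpha H^\dagger$ required by its own code. This completes the induction.

*Step 5: Rates.* By Step 4, for large $L$ every real run has error probability at most $2\delta$. By Fano's inequality, a message of $\beta$ bits in such a run has mutual information at least $(1-2\delta)\beta-1$ with its estimate.

Let $W_k$ collect all messages of user $k$, and let $O_k$ collect their estimates. The messages are independent, so $I(W_k;O_k)$ is at least the sum of the individual mutual informations. Lemma 5 gives
$$v^w(\mathcal K)\ge\frac{LN}{\lceil\gamma^2nL(N+1)T\rceil}\sum_r\Big[(1-2\delta)Ta_r-\sum_kw_k\Big].$$
Let $L\to\infty$, then $N,T\to\infty$, then $\delta\to0$. Finally let $a_r\uparrow v^w_{\kappa_r}(S_r)$. ∎

### B. Two Multiplexers

The first construction leaves a fraction of the dimensions unused. Its back-off does not depend on the number of users.

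**Lemma 10.** *Let $\lambda$ be balanced, let $\rho,\epsilon>0$, and put $\theta=\rho/(1+\rho)$. For all large $n$ there is a multiplexer of length $n$ with $\lfloor\theta\lambda_Sn\rfloor$ rows labeled $S$, for each $S$, in which every back-off is $(1+\epsilon)\rho$.*

*Proof.* Let $G$ have the stated rows $g_r$, with i.i.d. $\mathcal{CN}(0,1)$ entries. The submatrix $G_j$ has $m_j=\theta n+O(1)$ rows. Put
$$A_j=G_jG_j^\dagger,\qquad B=cG,\qquad D_j=c^{-1}G_j^\dagger A_j^{-1},\qquad c^2=(1+\epsilon/2)\rho/n.$$

Write $\Gamma_m$ for a variable distributed as a sum of $m$ independent unit exponentials. Then $\|g_r\|^2\sim\Gamma_n$. The reciprocal of a diagonal entry of $A_j^{-1}$ is the squared distance of one row of $G_j$ from the span of the others, so it is distributed as $\Gamma_{n-m_j+1}$. By unitary invariance, the same holds for $\|x\|^2/(xA_j^{-1}x^\dagger)$ whenever $x\ne0$ is independent of $G_j$.

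If $j\notin S_r$, the vector $x=g_rG_j^\dagger A_j^{-1/2}$ is standard Gaussian and independent of $G_j$. Hence $\|b_rD_j\|^2=xA_j^{-1}x^\dagger$ is the ratio of a $\Gamma_{m_j}$ variable to a $\Gamma_{n-m_j+1}$ variable.

There are $O(Kn)$ gamma variables in all. Each lies within any fixed relative error of its mean, except with probability exponentially small in $n$. Since $m_j/(n-m_j+1)\to\rho$, some realization satisfies, simultaneously for all indices,
$$\|D_j\|_F^2=\frac{\operatorname{tr}A_j^{-1}}{c^2}=\frac{(1+o(1))\,n}{1+\epsilon/2},\qquad\|b_r\|^2=(1+\epsilon/2+o(1))\rho,$$
and $\|b_rD_j\|^2=(1+o(1))\rho$ for $j\notin S_r$. These imply (6) for large $n$. ∎

The second construction uses every dimension. The $B_j$ are now square, and we obtain them from an extremal problem.

**Lemma 11.** *Let $S_1,\dots,S_m$ be coalitions in which every user appears exactly $n$ times. There is a matrix $B\in\mathbb C^{m\times n}$ with*
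$$\|b_r\|^2=|S_r|\ \text{ for all }r,\qquad\sigma_{\min}(B_j)\ge1\ \text{ for all }j.\tag{12}$$
*With $D_j=B_j^{-1}$, it is a multiplexer with back-offs $\kappa_r=|S_r|$.*

*Proof.* Consider
$$\Psi(B)=e^{-\|B\|_F^2}\prod_{j\in\mathcal K}|\det B_j|^2.$$
This function vanishes at infinity. It is not identically zero, because each determinant is a nonzero polynomial. Let $B$ maximize it.

Multiplying row $r$ by $t>0$ multiplies $\Psi$ by $t^{2|S_r|}e^{-(t^2-1)\|b_r\|^2}$. This is stationary at $t=1$, so $\|b_r\|^2=|S_r|$.

Suppose that $\sigma=\sigma_{\min}(B_j)<1$, with unit left and right singular vectors $p$ and $q$. We have $\sigma>0$ because $\Psi(B)>0$. Let $E$ equal $pq^\dagger$ on the rows of $B_j$ and zero on the other rows. For $z\in\mathbb C$, set $B(z)=B+(z-\sigma)E$. Then
$$\|B(z)\|_F^2=\|B\|_F^2-\sigma^2+|z|^2,\qquad\det B_j(z)=\frac z\sigma\det B_j.$$
The other determinants are polynomials in $z$. Thus
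$$\Psi(B(z))=|z|^2e^{-|z|^2}|g(z)|^2$$
for a polynomial $g$ with $g(\sigma)\ne0$.

By the maximum modulus principle, some $z$ with $|z|=1$ has $|g(z)|\ge|g(\sigma)|$. Since $e^{-1}>\sigma^2e^{-\sigma^2}$, this gives $\Psi(B(z))>\Psi(B)$, a contradiction. So (12) holds. Then $\|D_j\|_{\rm op}\le1$, and (6) follows. ∎

### C. Stability of the Grand Coalition

**Theorem 12.** *In every Gaussian network, for all $w\ge0$, all balanced $\lambda$ and all $\rho>0$,*
$$\frac\rho{1+\rho}\sum_S\lambda_Sv^w_\rho(S)\le v^w(\mathcal K),\tag{13}$$
$$\sum_S\lambda_Sv^w_{|S|}(S)\le v^w(\mathcal K).\tag{14}$$
*Moreover, the following hold.*

*(a) The sum-capacity $v(\mathcal K)$ can be divided so that every coalition receives at least $v(S)/2$. There is also a Pareto optimal $R\in\mathcal V(\mathcal K)$ such that, for every $S$, no $y\in\mathcal V(S)$ beats $2R$ on $S$.*

*(b) The sum-capacity can be divided so that every coalition receives at least $v_{|S|}(S)$. There is also a Pareto optimal $R\in\mathcal V(\mathcal K)$ such that, for every $S$, no $y\in\mathcal V_{|S|}(S)$ beats $R$ on $S$.*

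*(c) Both games are cohesive: for every partition $(S_r)$ of $\mathcal K$, we have $\sum_rv(S_r)\le v(\mathcal K)$ and $\sum_r\mathcal V(S_r)\subseteq\mathcal V(\mathcal K)$.*

*Proof.* Theorem 9, Lemma 10 and (4) give
$$\frac1{1+\epsilon}\sum_S\frac{\lfloor\theta\lambda_Sn\rfloor}n\,v^w_\rho(S)\le v^w(\mathcal K).$$
Letting $n\to\infty$ and $\epsilon\to0$ proves (13).

For rational $\lambda$, choose $n$ so that every $n\lambda_S$ is an integer, and list each coalition $n\lambda_S$ times. Theorem 9 and Lemma 11 give (14), which extends to all balanced weights by convexity.

For (a), take $\rho=1$ and apply Lemma 3 with $\mathcal U(S)=\frac12\mathcal V(S)$ and $u^w(S)=\frac12v^w(S)$. For (b), apply it with $\mathcal U(S)=\mathcal V_{|S|}(S)$ and $u^w(S)=v^w_{|S|}(S)$. For (c), apply Theorem 9 with $n=1$ and $b_r=D_j=\kappa_r=1$. ∎

Part (c) shows that the failure of cohesiveness found in [1] comes from restricting the users to partial decode-and-forward. In part (b), the back-off $|S|$ equals the coherent beamforming gain of $|S|$ identical transmitters, and a single user pays nothing.

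A back-off can often be converted into a gap in bits. Call a network *single-hop* if its nodes split into transmitters and receivers as follows. Transmitters have no receive antennas and include all sources. Receivers have no transmit antennas and include all destinations. Links join transmitters only. This class contains the perfect cooperation game of [1] and the $K$-user interference channel with any conferencing among its transmitters.

**Corollary 13.** *In a single-hop network, let destination $k$ have $m_k$ antennas. There is a Pareto optimal $R$ such that, for every $S$, every $y\in\mathcal V(S)$ satisfies*
$$y_k\le R_k+m_k\log|S|\qquad\text{for some }k\in S.$$
*For each $\rho\ge1$, the same holds, with another $R$, for the bound $y_k\le(1+1/\rho)R_k+m_k\log\rho$.*

*Proof.* Let $\kappa>1$ and take a reliable code for rates near $y\in\mathcal C_1(S,J)$. Destination $k$ observes a block $Y$, which is a function of the messages plus independent Gaussian noise $Z$. Let $Y'=Y+Z'$, where $Z'$ is independent Gaussian noise with $\kappa-1$ times the covariance of $Z$. Up to scaling, $Y'$ is the output when the same code is sent with back-off $\kappa$. With $h$ denoting differential entropy,
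$$I(W_k;Y)-I(W_k;Y')=I(W_k;Z'\mid Y')\le h(Z')-h(Z'\mid Z+Z')=Tm_k\log\kappa.$$
Fano's inequality and Lemma 5 show that $\big((y_k-m_k\log\kappa)^+\big)_k\in\mathcal C_\kappa(S,J)$. This is trivial for $\kappa=1$, and it holds for every $J$.

The first claim now follows from Theorem 12(b) with $\kappa=|S|$. The second follows from (13) and Lemma 3 with $\kappa=\rho$. ∎

For arbitrary topologies we obtain an exact statement about degrees of freedom, provided the jammers have a constant power advantage.

**Corollary 14.** *Multiply all powers by $P$, keeping the links fixed. Let $\tilde v(S;P)$ be the value of $S$ when the outsiders may jam with $K$ times their power. Then the game $d(S)=\liminf_{P\to\infty}\tilde v(S;P)/\log P$ has a non-empty core.*

*Proof.* The number $\tilde v(S;P)$ is the value $v_K(S)$ in the network whose powers are multiplied by $KP$. Since $v_K(S)\le v_{|S|}(S)$, (14) gives $\sum_S\lambda_S\tilde v(S;P)\le\tilde v(\mathcal K;KP)$. Divide by $\log P$ and take lower limits. This gives $\sum_S\lambda_Sd(S)\le d(\mathcal K)$, and $d(\mathcal K)$ is finite by the cut-set bound. ∎

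### D. Limits of the Results

Neither multiplexer can be improved in general.

**Proposition 15.** *Let $M>N\ge2$. Let the users be the $N$-element subsets of $\{1,\dots,M\}$, and let coalition $s$ consist of the subsets that contain $s$. These $M$ coalitions are balanced with weights $1/N$. A multiplexer with $p=\theta n/N\ge1$ rows for each of them and common back-off $\kappa$ satisfies*
$$\kappa\ge\frac{N(M\theta-N)}{(M-N)\big(N-(N-1)\theta\big)}.\tag{15}$$

*Proof.* For each user $j$, (6) gives $\|BD_j\|_F^2\le Np+(M-N)p\kappa$. Factor $B=B'C$, where $B'$ has at most $n$ columns and they are orthonormal. Replace $B$ by $B'$ and $D_j$ by $CD_j$. The products $BD_j$ are unchanged, and now $\|BD_j\|_F=\|D_j\|_F$.

Fix a set $I$ of $N-1$ coalitions, and let $\Pi$ be the orthogonal projection onto the common kernel of their rows. Then
$$\sum_r\|b_r\Pi\|^2=\operatorname{tr}\Pi\le n-(N-1)p.$$
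If row $r$ belongs to a coalition $s\notin I$ and $j=I\cup\{s\}$, then $b_r\Pi d_{j,r}=1$. So $\|d_{j,r}\|^2\ge\|b_r\Pi\|^{-2}$.

Apply Jensen's inequality over these $(M-N+1)p$ rows, and average over $I$. The mean of $\|D_j\|_F^2$ over the users is at least
$$\frac{Np^2(M-N+1)}{n-(N-1)p}.$$
Comparing the two bounds gives (15). ∎

For $\theta=1$ and $M=N+1$, the coalitions have size $N$ and (15) reads $\kappa\ge N$, matching Lemma 11. For $\theta<1$, letting $M\to\infty$ and then $N\to\infty$ gives $\kappa\ge\theta/(1-\theta)$, matching Lemma 10.

In the following examples the transmitters in a coalition cooperate perfectly, and there is one public receiver.

**Example 16 (the factor cannot be 1).** Take 20 unit-power users and $Y=\frac15\sum_kX_k+Z$. Coherent transmission gives $v(\mathcal K)=\log17$. A coalition of 19 users has value $\log(1+361/26)$. These twenty coalitions are balanced with weights $1/19$, and $\frac{20}{19}\log\frac{387}{26}>1.003\log17$.

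**Example 17 (the jammers must be allowed to coordinate).** Take $K=m^2$ unit-power users and $Y=\sum_kX_k+Z$. If the outsiders could send only independent noise, a coalition of size $m$ would have value $\log\big(1+m^2/(1+K-m)\big)\ge1$. There are $\sqrt K$ disjoint coalitions of this size, while $v(\mathcal K)=\log(1+K^2)$. No constant factor would suffice.

**Example 18 (the channel must be linear).** We realize the projective plane game, known from the study of the cost of stability [19], as a channel. The users are the $K=q^2+q+1$ points of a projective plane of order $q$, and each sends a bit. The receiver observes 1 if all users on some line send 1, and 0 otherwise.

Any two lines meet, so a line controls the output by sending all ones or all zeros. Every line thus has value 1 under any jamming, and $v(\mathcal K)=1$. The lines are balanced with weights $1/(q+1)$, whose sum exceeds $q$. The required factor is therefore at least of order $\sqrt K$.

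## VI. Concluding Remarks

Whether the GC is exactly stable depends on the channel, as [1] observed. We have shown that the extent of any instability is bounded independently of the channel. It vanishes in linear deterministic networks. In Gaussian networks it is at most a factor 2 in rate, or alternatively a factor $|S|$ in power. The reason is that a linear channel lets overlapping coalitions run their codes at once, and each suffers only interference that the outsiders could have caused by jamming.

Some questions remain open. The best universal rate factor for the TU game lies between $1.003$ and $2$. Proposition 15 limits only the multiplexers of Definition 8, so other methods might lower the factor or the back-off. We do not know whether the additive gap of Corollary 13 extends to all multi-hop networks. Finally, our proofs assume full-duplex nodes and fixed gains, and they give no efficient way to compute a stable allocation.
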